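# Sharp upper tails for cycle counts at all deviation scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the number of $\ell$-cycles in $G(n,p)$, where $p\to0$ and $np$ is bounded below. We determine $-\log\mathbb P(X\ge \mathbb EX+t)$ up to a factor $1+o(1)$ for every feasible $t$ much larger than the standard deviation, apart from one range where the answer was already known. One formula covers the Gaussian, Poisson, star, hub and clique regimes, including the transitions between them. For every connected regular graph, we also find the rate in the critical window between the Poisson and localized regimes.

## 1. Introduction

Let $H$ be a fixed connected $\Delta$-regular graph on $\ell$ vertices, with $\Delta\ge2$. Our main case is the cycle $C_\ell$. Let $X(F)$ be the number of copies of $H$ in $F$, let $G=G(n,p)$, and let $X=X(G)$. For a deviation $t>0$, put
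$$\mu=\mathbb EX,\quad \sigma^2=\operatorname{Var}X,\quad \delta=t/\mu,\quad d=np^{\Delta/2},\quad L=\log(1/p).$$
Write $\phi(y)=(1+y)\log(1+y)-y$. We call $-\log\mathbb P(X\ge\mu+t)$ the *rate*.

### Previous results

For cycles and fixed $\delta$, Raz [R] proved that the rate is $\Omega(\min\{n^2p^2L,\,n^\ell p^\ell\})$, closing the logarithmic gap left in [JOR].

The best results for fixed $\delta$ and $p\to0$ are due to Harel, Mousset and Samotij [HMS1] and Basak and Basu [BB], following work including [A, CD]. They show that the rate is asymptotic to

- $\mu\phi(\delta)$, if $1\ll d\ll(\log n)^{1/(\ell-2)}$;
- $\frac12\delta^{2/\ell}d^2L$, if $(\log n)^{1/(\ell-2)}\ll d\ll\sqrt n$;
- the value of a variational problem, if $d\gtrsim\sqrt n$. For $d\gg\sqrt n$ this problem was solved in [BGLZ].

The window $d\asymp(\log n)^{1/(\ell-2)}$ was left open. Basak and Basu [BB, §1] predicted that Poisson and localized behaviour coexist there.

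Less is known when $\delta$ varies. Gaussian rates hold in restricted ranges [DE, GGS]. For triangles with $p\gg n^{-1/2}(\log n)^{1/2}$, Alvarado, de Oliveira and Griffiths [AOG] found the sharp rate in the Gaussian regime, and its order of magnitude in the star, hub and clique regimes. Bounded $\mu$ was studied in [CHH, GHN, BRC]. For arithmetic progressions, [HMS2] treats all deviation scales away from the boundaries between regimes.

### New results

Define
$$B(x)=\sigma^2\phi(x/\sigma^2),\qquad k(s)=\tfrac12\big(|\mathrm{Aut}\,H|\,s\big)^{2/\ell}.$$
For $H=C_\ell$, where $|\mathrm{Aut}\,H|=2\ell$, also define
$$a=\tfrac12n^{\ell-1}p^{\ell-2},\qquad g(z)=\lfloor z\rfloor+\sqrt{z-\lfloor z\rfloor},\qquad h(s)=n\,g(s/a),$$
$$L_*=\min\{L,\tfrac12\log(\delta n)\},\qquad \Phi(s)=\min\{k(s)L,\ h(s)L_*\}.$$
A clique with about $k(s)$ edges creates $s$ cycles. So does a suitable union of stars with about $h(s)$ edges.

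**Theorem 1.** Let $H=C_\ell$, $\ell\ge3$. Suppose that $p\to0$, $\liminf np>0$, $t\gg\sigma$, $\mu+t\le X(K_n)$, and
$$\min\{\delta,\ 1/\delta,\ np^2\}\to0.\tag{1}$$
Then
$$-\log\mathbb P(X\ge\mu+t)\sim\min_{0\le s\le t}\{B(t-s)+\Phi(s)\}.$$

Condition (1) excludes only the range $\delta\asymp1$, $p\gtrsim n^{-1/2}$, which is covered by [HMS1].

In the star, hub and clique regimes, Theorem 1 gives respectively the rates
$$\tfrac12\sqrt{\delta/\ell}\;n^{3/2}p\log(\delta n),\qquad \tfrac{\delta}{\ell}\,n^2p^2L,\qquad \tfrac12\delta^{2/\ell}n^2p^2L.$$
For triangles, this supplies the constants missing from [AOG], removes their lower bound on $p$, and covers the transitions. To my knowledge, for $\ell\ge4$ even the order of the rate was not known throughout this range.

**Theorem 2.** Let $H$ be any connected $\Delta$-regular graph, $\Delta\ge2$. If $\liminf d>0$ and $\sqrt\mu\ll t\le n^{o(1)}$, then
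$$-\log\mathbb P(X\ge\mu+t)\sim\min_{0\le s\le t}\{\mu\phi((t-s)/\mu)+k(s)L\}.$$

Substituting $s=z\mu$ settles the open window.

**Corollary 3.** If $\delta>0$ is fixed and $d/(\log n)^{1/(\ell-2)}\to c\in(0,\infty)$, then
$$\frac{-\log\mathbb P(X\ge(1+\delta)\mu)}{\mu}\longrightarrow\min_{0\le z\le\delta}\Big\{\phi(\delta-z)+\frac{|\mathrm{Aut}\,H|}{\Delta c^{\ell-2}}\,z^{2/\ell}\Big\}.$$

For small $c$ the minimum is at $z=0$. For large $c$ it is attained strictly between $0$ and $\delta$, since $\phi'(0)=0$. In that case a mixture is strictly cheaper than either mechanism alone.

### Method and credit

We split the cycles into light and heavy ones, according to how many cycles pass through their edges. A size-bias argument (compare [GG]) gives the light cycles a Gaussian bound with the exact variance. The heavy cycles are charged to a small *core*, whose cost is determined by an extremal inequality (Lemma 5).

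Peeling to cores and counting them through degree products come from [HMS1]. Separating a bipartite low-degree part of a core comes from [BB]. We also use the moment argument of [JOR] and the disjoint-family arguments of [J, W]. The only non-elementary tools are the inequalities of Harris and Shearer.

## 2. Preliminaries

Graphs are identified with their edge sets. Thus $|F|$ is the number of edges and $v(F)$ the number of non-isolated vertices. We write $d_x$ for a degree in $F$, and $\operatorname{emb}(J,F)$ for the number of injective homomorphisms from $J$ to $F$.

It suffices to prove the theorems along a subsequence of any given subsequence, so we pass to subsequences freely. We fix a small $\varepsilon>0$ with $1/\varepsilon$ an integer, and let $\varepsilon\to0$ after $n\to\infty$. Implied constants may depend on $\varepsilon$.

Put $I(\tau)=\min_{0\le s\le\tau}\{B(\tau-s)+\Phi(s)\}$, with $L_*$ held fixed, and $I=I(t)$. The function $\phi(y)/y^2$ decreases from $1/2$, and $\phi(y)\gtrsim\min(y,y^2)$. By convexity,
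$$g(z)=\min\Big\{\sum\xi_i:\ 0\le\xi_i\le1,\ \sum\xi_i^2\ge z\Big\}.\tag{2}$$
So $g$ is increasing and subadditive. It lies between $\max(z,\sqrt z)$ and twice that. These facts give:

**(S)** The functions $B,k,h,\Phi,I(\cdot)$ are nondecreasing. For $0\le\eta\le1$, multiplying the argument by $1+\eta$ multiplies the value by at most $1+3\sqrt\eta$.

In particular $I\asymp\min\{B(t),\Phi(t)\}$. A minimizer $s=o(t)$ can be replaced by $0$, so along a subsequence we can write
$$t=x+s,\qquad B(x)+\Phi(s)\sim I,\qquad s=0\ \text{ or }\ s\asymp t.\tag{3}$$

**Lemma 4** (compare [HMS1]). Let $|F|\le f$.

(a) $\operatorname{emb}(H,F)\le(2f)^{\ell/2}$. Only $O(\eta^{1/\Delta}f^{\ell/2})$ embeddings use an edge from a given set of at most $\eta f$ edges.

(b) Only $O\big(f^{\ell/2-1}(d_xd_y/f)^{1-1/\Delta}\big)$ embeddings use a given edge $xy$.

*Proof.* Shearer's inequality [CGFS] says that if coordinate sets cover each coordinate exactly $\Delta$ times, then the size of a set of tuples is at most the product of the sizes of its projections, each raised to the power $1/\Delta$.

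For (a), cover $V(H)$ by the edges of $H$. Each projection has size at most $2f$, or $2\eta f$ for an edge mapped into the given set.

For (b), fix the preimages of $x,y$ and cover the other vertices by the traces of the other edges. There are $\Delta-1$ projections of size at most $d_x$, another $\Delta-1$ of size at most $d_y$, and $\Delta\ell/2-2\Delta+1$ of size at most $2f$. ∎

The next lemma improves $2f$ to $2f-\Delta v$. This saving will pay for choosing the vertex set of a core.

**Lemma 5.** For each $\gamma>0$ there is $C_\gamma$ such that every graph $F$ with $f$ edges, $v$ vertices and minimum degree at least $\Delta$ satisfies
$$\operatorname{emb}(H,F)\le(2f-\Delta v)^{\ell/2}+\gamma f^{\ell/2}+C_\gamma.$$

*Proof.* Fix a small $\eta$ with $1/\eta$ an integer. We may assume that $f$ is large. By pigeonhole, for some $D=\eta^{-2i}$ with $1\le i\le1/\eta$, the vertices with degrees in $(D,D/\eta^2]$ have total degree at most $2\eta f$. Let
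$$V_1=\{x:d_x\le D\},\qquad V_3=\{x:d_x>\eta f/D\},$$
and let $V_2$ contain the other vertices.

Edges from $V_1$ to $V_1\cup V_2$ have degree product at most $\eta f$. The number of edges from $V_3$ to $V_2\cup V_3$ is at most
$$2\eta f+(2D/\eta)(2\eta^2f/D)=6\eta f.$$
By Lemma 4, only $O(\eta^{1/\Delta}f^{\ell/2})$ embeddings use an edge of either kind. Since $H$ is connected, every other embedding lies in $F[V_2]$ or in the bipartite graph $F[V_1,V_3]$. The former number at most $Q_2^{\ell/2}$, where $Q_2=\sum_{x\in V_2}d_x$.

Let $b_x$ be the number of neighbours of $x$ in $V_3$, and put
$$Q_1=\sum_{x\in V_1,\ b_x\ge\Delta}(2b_x-\Delta).$$
If $H$ embeds in $F[V_1,V_3]$, it is regular and bipartite, so it has a perfect matching. Choose which of its two classes goes to $V_1$, and embed the matching edges one at a time. Each has at most $Q_1$ possible images, because $b_x\le2b_x-\Delta$.

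For the last matching edge, once its end $x\in V_1$ is chosen, $\Delta-1$ neighbours of $x$ must already be occupied. This leaves at most $b_x-\Delta+1\le(2b_x-\Delta)/2$ choices for the other end. So the last edge has at most $Q_1/2$ images, and there are at most $Q_1^{\ell/2}$ such embeddings in total.

Finally, $Q_1^{\ell/2}+Q_2^{\ell/2}\le(Q_1+Q_2)^{\ell/2}$, and
$$Q_1+Q_2\le\sum_{x\in V_1}(d_x-\Delta)+\sum_{x\notin V_1}d_x\le2f-\Delta v+2\Delta f/D.$$
Since $D\ge\eta^{-2}$, taking $\eta$ small proves the lemma. ∎

## 3. Proof of Theorem 2

In this section only, take $B(x)=\mu\phi(x/\mu)$ and $\Phi(s)=k(s)L$. Properties (S) and (3) still hold. The hypotheses give $d=n^{o(1)}$, $L\sim(2/\Delta)\log n$, $t\to\infty$ and $I\to\infty$.

**Upper bound on the probability.** Let $\mathcal F$ consist of the subgraphs of $K_n$ that are unions of at most $2\lceil t\rceil$ copies of $H$ and have no component isomorphic to $H$. For nonempty $F\in\mathcal F$ with $v$ vertices, put $r=|F|-\Delta v/2$.

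Every copy of $H$ in $F$ contains a vertex of degree greater than $\Delta$, since otherwise it would be a component. So every vertex can be reached from such a vertex by a path of length less than $\ell$ whose later vertices all have degree $\Delta$. Hence $v=O(\sum_{d_x>\Delta}d_x)=O(r)$ and $|F|=O(r)$.

Also $v\le n^{o(1)}$. Therefore, uniformly in $r$, the sum of $p^{|F|}$ over the members of $\mathcal F$ with a given $r$ is at most
$$\sum_v n^v(v^2p)^{r+\Delta v/2}=p^r\sum_v d^vv^{2r+\Delta v}\le p^{(1-o(1))r}.$$
If $X(F)\ge s\ge\varepsilon t$, Lemma 5 gives $r\ge(1-o(1))k(s)$. Thus
$$\sum_{F\in\mathcal F,\ X(F)\ge s}p^{|F|}\le e^{-(1-o(1))\Phi(s)}.\tag{4}$$

The expected number of ordered $j$-tuples of disjoint copies is at most $\mu^j$. Taking $j=\lceil x\rceil$ gives Janson's bound [J]:
$$\mathbb P(G\text{ has at least }\mu+x\text{ disjoint copies})\le\prod_{0\le i<j}\frac{\mu}{\mu+x-i}\le e^{-B(x)}.\tag{5}$$

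Suppose $X\ge\mu+t$, and let $Z$ count the copies that share a vertex with another copy. Choose $\min(Z,\lceil t\rceil)$ of them, each together with another copy meeting it. Their union $F$ belongs to $\mathcal F$.

Let $s$ be the largest multiple of $\varepsilon t$ not exceeding $\min(Z,t)$. Then $X(F)\ge s$; if $s=0$, replace $F$ by the empty graph. If $x=t-s-\varepsilon t$ is positive, then $G\setminus F$ has at least $\mu+x$ disjoint copies. For fixed $F$, this last event is independent of $\{F\subseteq G\}$. Summing with (4) and (5) gives
$$\mathbb P(X\ge\mu+t)\le(1+1/\varepsilon)\,e^{-(1-o(1))I((1-\varepsilon)t)},$$
which suffices by (S).

**Lower bound on the probability.** Take $x,s$ as in (3). Fix a smallest clique $K$ containing at least $s$ copies, empty if $s=0$. Then $|K|=(1+o(1))k(s)$.

For $j\le n^{o(1)}$, let $F$ be a vertex-disjoint union of $K$ and $j$ copies of $H$. The sum of $p^{|F|}$ over all such $F$ is $(1-o(1))p^{|K|}\mu^j/j!$.

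A nonempty proper subgraph $J$ of $H$ has $2|J|\le\Delta v(J)-1$, so $n^{\ell-v(J)}p^{|H|-|J|}\le n^{o(1)}\sqrt p$. Consequently $\sum_{H'\not\subseteq F}p^{|H'\setminus F|}\le\mu+o(1)$, where $H'$ ranges over copies in $K_n$. By Harris's inequality and $p\mu\to0$, given $F\subseteq G$, all copies in $G$ lie in $F$ with probability at least $(1-o(1))e^{-\mu}$.

These events are disjoint for different $F$, so
$$\mathbb P(X=X(K)+j)\ge(1-o(1))\,p^{|K|}e^{-\mu}\mu^j/j!.$$
Put $x'=x+\sqrt\mu+1$ and sum over $\mu+x\le j\le\mu+x'$. By Stirling's formula,
$$\mathbb P(X\ge\mu+t)\gtrsim p^{|K|}(1+x'/\mu)^{-1/2}e^{-B(x')}.$$
Since $\sqrt B$ is subadditive, $\sqrt{B(x')}\le\sqrt{B(x)}+O(1)$. Also $\log(1+y)\le\sqrt{2\phi(y)}$. So the right side is at least $e^{-(1+o(1))I}$. ∎

## 4. Basic estimates for cycles

From now on $H=C_\ell$ and $d=np$. A *cycle* is an $\ell$-cycle of $K_n$, and two graphs *meet* if they share an edge. Put
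$$\Psi(S)=\sum_{C\text{ meets }S}p^{|C\setminus S|},\qquad \rho=1+\ell d^{\ell-1}/n.$$
A *pattern* is a nonempty set $J$ of edges of a fixed $C_\ell$. Classifying cycles by their intersection with $S$ gives
$$\Psi(S)\le\sum_J\Psi_J(S),\qquad \Psi_J(S):=\frac1{2\ell}\operatorname{emb}(J,S)\,n^{\ell-v(J)}p^{\ell-|J|}.$$
For a proper pattern other than a single edge, $n^{\ell-v(J)}p^{\ell-|J|}=O(d^{\ell-2}/n)=o(\rho)$. Hence
$$\Psi(S)=O(\rho)\ \text{ if }|S|=O(1),\qquad \Psi(C)\sim\rho\ \text{ for a cycle }C.\tag{6}$$
It follows that $\sigma^2=(1+O(p))\mu\Psi(C)\sim\mu\rho$, so $\sigma^2/\mu^2\asymp1/\mu+1/(n^2p)$. Using $t\gg\sigma$, we get
$$\rho=O(\sigma),\qquad \delta n\gg p^{-1/2},\qquad L/4\le L_*\le L,\qquad I\le\frac{t^2}{2\sigma^2}=O(\delta^2n^2p).\tag{7}$$
The definitions give
$$k(t)\asymp\delta^{2/\ell}d^2,\qquad h(t)\asymp\max\{d\sqrt{\delta n},\ \delta d^2\}.\tag{8}$$

Suppose $t=n^{o(1)}$. Then $d=n^{o(1)}$ and $\sigma^2\sim\mu$. For $1\le s\le t$ we have $h(s)\ge n^{1/2-o(1)}$, so $\Phi(s)=k(s)L$. For $s\le1$ we have $B(t-s)\sim B(t)$. Thus Theorem 1 follows from Theorem 2 in this case. **We henceforth assume $t\ge n^{\Omega(1)}$.**

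Put
$$m=\min\{k(t),h(t)\},\qquad u=m/d^2,\qquad \beta=\min\{1,m/n\}.$$
We have $k(t)\gg\mu^{1/\ell}\asymp d$ and $h(t)\gg dp^{-1/4}$. So $d\le m\le n^2$, $m\ge n^{\Omega(1)}$, and $I\to\infty$. Also $I\le\Phi(t)\le mL$ and $\Phi(t)\asymp mL$. From (7) and (8),
$$u^{\ell/2}\asymp\delta\Big(\frac m{k(t)}\Big)^{\ell/2},\qquad u\beta=O\Big(\frac{\delta m}{h(t)}\Big),\qquad up=O(\delta p^{1/4}),\tag{9}$$
and $u\beta\asymp\delta$ when $m\asymp h(t)$.

By embedding a maximum matching first, a path with $j$ edges has at most
$$(2|S|)^{(j+1)/2}\quad(j\text{ odd}),\qquad (2|S|)^{j/2}\min\{n,2|S|\}\quad(j\text{ even})\tag{10}$$
embeddings in $S$. Give this path weight $u^{(j+1)/2}p$ if $j$ is odd, and $u^{j/2}\beta$ if $j$ is even. For a proper pattern $J$, let $w_J$ be the product of the weights of its components. Put $w_{C_\ell}=u^{\ell/2}$. By (10) and Lemma 4,
$$|S|\le\lambda m\quad\Longrightarrow\quad\Psi_J(S)=O\big(\max(\lambda,\lambda^\ell)\,\mu w_J\big).\tag{11}$$
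Call a proper pattern *even* if each component has an even number of edges, and *odd* otherwise.

**Lemma 6.**

(a) $w_{C_\ell}=O(\delta)$. Odd patterns have $w_J=O(\delta p^{1/4})$. Even patterns have $w_J=O(\delta(m/h(t))^{1/\ell})$.

(b) If $h(t)=O(k(t))$, then $u\to0$ and $\delta\to0$. If $h(t)\asymp k(t)$, then $m=o(n)$.

(c) Even patterns other than two-edge paths have $w_J=o(\delta)$.

*Proof.* (a) The first claim is in (9). If $u\le1$, odd patterns have $w_J\le up$ and even patterns have $w_J\le u\beta$, so (9) applies. If $u>1$, then $\delta\asymp u^{\ell/2}$. Odd patterns then have $w_J\le u^{\ell/2}p$, and even patterns have
$$w_J\le u^{(\ell-1)/2}\beta\le u^{\ell/2}\big(u\beta/u^{\ell/2}\big)^{1/(\ell-2)}.$$
Again (9) applies.

(b) Here $u\beta\asymp\delta\gtrsim u^{\ell/2}$. If $u$ were bounded below along a subsequence, we would have $u\asymp\beta\asymp\delta\asymp1$ and $d^2\asymp m\gtrsim n$, contrary to (1). If $h(t)\asymp k(t)$, then also $\beta\asymp u^{\ell/2-1}\to0$.

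(c) If $h(t)\gg k(t)$, use (a). Otherwise $u\to0$ by (b), and $w_J\le u^2\beta=o(\delta)$. ∎

## 5. Theorem 1: upper bound on the probability

We may assume that either $\delta\ge p^2$ for all $n$, or $\delta<p^2$ for all $n$. Put $m_1=m$ in the first case and $m_1=\delta^2n^2p$ in the second. Let $\Lambda=L+\log_+(1/\delta)$, where $\log_+=\max(\log,0)$.

By (7) and (8), in both cases $1\ll m_1\le n^2$, $I=O(m_1L)$ and $\log(n^2/m_1)=O(\Lambda)$. Define
$$M_i=m_1\Lambda^{\ell+2+2i},\qquad K_i=t/M_i\quad(0\le i\le\ell/\varepsilon),\qquad M=4\ell M_{\ell/\varepsilon}.$$

A cycle of a graph $F$ is *light* if each of its edges lies in at most $K_0$ cycles of $F$, and *heavy* otherwise. Let $Y(F)$ count the light cycles, and let $Z=X-Y(G)$.

**Lemma 7.** Fix $S\subseteq K_n$, a family $\mathcal C$ of cycles, and $K,y>0$. Put $\nu=\sum_{C\in\mathcal C}p^{|C\setminus S|}$. The probability that $G\cup S$ contains a subfamily of $\mathcal C$ of size at least $\nu+2y$, covering each edge outside $S$ at most $K$ times, is at most
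$$\Big(\frac{\nu}{\nu+y}\Big)^{y/(\ell K)}.$$

*Proof.* Let $j=\lceil y/(\ell K)\rceil$. Count ordered $j$-tuples of members of $\mathcal C$ that lie in $G\cup S$ and are pairwise edge-disjoint outside $S$. The expected count is at most $\nu^j$. On the stated event, greedy selection gives at least $(\nu+y)^j$ tuples, since each choice rules out at most $\ell K$ members. Apply Markov's inequality. ∎

### 5.1 Light cycles

**Lemma 8.** Uniformly over fixed $F\subseteq K_n$ and $\varepsilon t\le x\le t$,
$$\mathbb P(Y(G\setminus F)\ge\mu+x)\le\exp\big(-(1-o(1))\min\{B(x),I\}\big).$$

*Proof.* If $\delta\ge L^{-\ell}$, Lemma 7 with $S=\emptyset$ gives the bound $\exp(-\Omega(M_0L^{-\ell}))$, and $M_0L^{-\ell}\gg I$. So assume $\delta<L^{-\ell}$. Then $I\le k(t)L=O(d^2/L)=o(d^2)$.

Let $\Gamma(G,C)$ count the cycles of $G\cup C$ that meet $C$. Let $R(G)$ be its average over all cycles $C$. Then $R$ is increasing, and $\mathbb ER\sim\rho$ by (6). Fix a small $\gamma>0$ and let $\mathcal D$ be the decreasing property $R\le(1+\gamma)\rho$. We claim that
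$$\mathbb P(G\notin\mathcal D)\le e^{-\Omega(d^2)}.\tag{12}$$

By symmetry, $R(G)$ is a nonnegative linear combination of $1$ and the counts $\operatorname{emb}(J',G)$ of proper patterns $J'$. If $|S|\le\eta d^2$ with $\eta\le1$, then (10) gives $\operatorname{emb}(J,S)=O(\eta n^{v(J)}p^{|J|})$ for every proper pattern $J$. Summing over the part $J\subseteq J'$ mapped into $S$, we get
$$\mathbb E\operatorname{emb}(J',G\cup S)\le(1+O(\eta))\,\mathbb E\operatorname{emb}(J',G).$$
The same inequality therefore holds for $R$. Expand $R^j$ into monomials and condition on one factor at a time. This gives $\mathbb ER^j\le((1+O(\eta))\mathbb ER)^j$ for $j=\lfloor\eta d^2/\ell\rfloor$. For $\eta$ small in terms of $\gamma$, Markov's inequality proves (12).

Now put $G'=G\setminus F$ and $\psi(\theta)=\mathbb E[e^{\theta Y(G')}1_{\mathcal D}(G')]$. A light cycle of $G'\cup C$ that does not meet $C$ is light in $G'$. Thus
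$$Y(G'\cup C)\le Y(G')+\Gamma(G',C).$$
Moreover, if $C$ is light in $G'\cup C$, then $\Gamma(G',C)\le\ell K_0$. Hence, for $\theta\ge0$,
$$
\begin{aligned}
\psi'(\theta)&=\sum_{C\cap F=\emptyset}p^\ell\,\mathbb E\big[1\{C\text{ light in }G'\cup C\}\,e^{\theta Y(G'\cup C)}1_{\mathcal D}(G'\cup C)\big]\\
&\le\mu\,\mathbb E\big[e^{\theta Y(G')}1_{\mathcal D}(G')\big(1+\theta e^{\theta\ell K_0}R(G')\big)\big]\\
&\le\big(\mu+(1+\gamma)\theta e^{\theta\ell K_0}\mu\rho\big)\psi(\theta).
\end{aligned}
$$
Take $\theta_0=\min\{x/\sigma^2,\,2I/x\}$. Then $\theta_0K_0=O(I/M_0)=o(1)$, so integration gives
$$\log\psi(\theta_0)\le\theta_0\mu+(1+2\gamma)\theta_0^2\sigma^2/2.$$
By Markov's inequality and (12), the required probability is at most $e^{-(1-2\gamma)\theta_0x/2}+e^{-\Omega(d^2)}$. Since $\theta_0x/2\ge\min\{B(x),I\}$ and $\gamma$ is arbitrary, the lemma follows. ∎

### 5.2 Heavy cycles

**Lemma 9.** With probability at least $1-e^{-2I}$, there is $S\subseteq G$ with $|S|\le M$ and $\Psi(S)\ge\min(Z,t)-3\varepsilon t$.

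*Proof.* Select edges lying in more than $K_0$ cycles of $G$, one at a time, until they meet at least $\min(Z,t)$ cycles of $G$. Any $j$ such edges meet at least $jK_0/\ell$ cycles. So the selected set $S_0$ has at most $2\ell M_0$ edges.

Let $\mathcal Z$ consist of $\lceil\min(Z,t)\rceil$ cycles of $G$ meeting $S_0$. For $1\le i\le\ell/\varepsilon$, let $S_i$ be $S_0$ together with the edges lying in more than $K_i$ members of $\mathcal Z$. These sets are nested, and $|S_i|\le4\ell M_i$.

A cycle meets at most $\ell$ of the differences $S_{i+1}\setminus S_i$. So for some $i<\ell/\varepsilon$, at most $\varepsilon|\mathcal Z|$ members meet $S_{i+1}\setminus S_i$. Discard them. At least $\min(Z,t)-\varepsilon t$ cycles remain. They all meet $S_i$, and they cover each edge outside $S_i$ at most $K_{i+1}$ times.

If $S_i$ fails the conclusion, then $\Psi(S_i)\le t$, and the event in Lemma 7 occurs with $S=S_i$, $K=K_{i+1}$, $y=\varepsilon t$, and $\mathcal C$ the cycles meeting $S_i$. For each fixed candidate for $S_i$, this has probability at most $e^{-\Omega(M_{i+1})}$. There are $e^{O(M_i\Lambda)}=e^{o(M_{i+1})}$ candidates, and $M_{i+1}\gg I$. A union bound finishes the proof. ∎

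This settles the case $\delta<p^2$. There $m_1/m=O(\delta/p)=O(\sqrt\delta)$ and $\Lambda=O(\log(1/\delta))$, so $M=o(m)$. By (11) and Lemma 6, $\Psi(S)=o(t)$ whenever $|S|\le M$. Thus $Z\le4\varepsilon t$ with probability at least $1-e^{-2I}$. Lemma 8 with $F=\emptyset$ and $x=(1-4\varepsilon)t$, together with (S), gives the desired bound.

For the rest of this section, $\delta\ge p^2$. Hence $m_1=m$ and $M=mL^{O(1)}$.

### 5.3 Cores

Along a subsequence, one of the following holds.

- **Case A:** $h(t)/k(t)$ eventually exceeds every fixed power of $L$. Put $\Psi'(F)=X(F)$.
- **Case B:** $h(t)\le k(t)L^{O(1)}$. Put $\Psi'(F)=X(F)+\sum_{J\text{ even}}\Psi_J(F)$.

In both cases, (11) and Lemma 6(a) give
$$\Psi(S)\le\Psi'(S)+o(t)\qquad(|S|\le M).\tag{13}$$
A *core* is a nonempty graph $F\subseteq K_n$ with $|F|\le M$ such that deleting any one edge decreases $\Psi'(F)$ by at least $\varepsilon t/M$.

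**Lemma 10.** The sum of $p^{|F|}$ over cores with $|F|>20m$ is at most $e^{-2I}$. For $\varepsilon t\le s\le t$, its sum over cores with $|F|\le20m$ and $\Psi'(F)\ge s$ is at most $e^{-(1-o(1))\Phi(s)}$.

*Proof.* Let $F$ be a core with $f$ edges and $v$ vertices.

*Step 1: degrees.* Consider $xy\in F$ with $d_x\le d_y$. Since $m^{\ell/2}=O(t)$, Lemma 4(b) bounds the number of cycles of $F$ through $xy$ by
$$L^{O(1)}\frac tm\Big(\frac{d_xd_y}m\Big)^{1/2}.$$
For even $j$, a $j$-edge path has $O(d_yM^{j/2-1})$ embeddings using $xy$. Indeed, after choosing one suitable vertex adjacent to $x$ or $y$, the remaining vertices are covered by a matching. Comparing with (10), embeddings of even patterns using $xy$ contribute at most
$$L^{O(1)}\frac tm\cdot\frac{d_y}{\min(n,m)}$$
to $\Psi'(F)$. The core condition therefore gives some $Q=L^{O(1)}$, $Q\ge1$, such that every edge satisfies
$$d_xd_y\ge m/Q\qquad\text{or}\qquad d_y\ge n/Q.\tag{14}$$

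So the vertices of degree at least $\sqrt m/Q$ cover all edges. There are at most $2MQ/\sqrt m=o(m)$ of them. Hence $F$ has $o(m)$ components and $v\le f+o(m)$. In Case A every edge lies in a cycle of $F$, so the minimum degree is at least two and $v\le f/2+o(m)$.

*Step 2: counting.* There are at most $\binom nv4^f$ choices for the vertex set and degree sequence. Given these, at most $(2f)^2Q/m+2fQ=fL^{O(1)}$ pairs satisfy (14). So there are at most $\binom nvL^{O(f)}$ cores with parameters $(v,f)$.

Put $\kappa=\log_+(n/m)/L$ and $w=f-\kappa v$. Since $m\ge d$, we have $0\le\kappa\le1$. Also
$$\binom nv\le(n/m)^v(em/v)^v\le p^{-\kappa v}e^m.$$
Thus the cores with parameters $(v,f)$ have total weight
$$\sum p^{|F|}\le p^{\,w-o(f+m)}.\tag{15}$$
There are only $O(M^2)=e^{o(m)}$ parameter pairs.

In Case A, $w\ge f/2-o(m)$. In Case B, $\log m=\log h(t)+o(L)$, and (8) gives $\log_+(n/h(t))=L-L_*+O(1)$. Therefore, in Case B,
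$$1-\kappa=L_*/L+o(1)\ge1/5,\qquad w\ge(1-\kappa)f-o(m).\tag{16}$$
In both cases $w\ge f/5-o(m)$. Since $I\le mL$, the first assertion follows from (15).

*Step 3: the sharp cost.* Now let $f\le20m$ and $\Psi'(F)\ge s$. Since $\Phi(s)\asymp mL$, it suffices to prove
$$wL\ge\Phi(s)-o(mL).\tag{17}$$

Let $r$ be the cycle rank of $F$, that is, $f-v$ plus the number of components. Put $\zeta=1-\kappa$ and $w'=r+\zeta v$. By Step 1, $w'=w+o(m)$.

Repeatedly deleting vertices of degree at most one leaves a graph $F'$ with $X(F')=X(F)$ and $|F'|-v(F')\le r$. Lemma 5 gives $X(F)\le k^{-1}(r)+o(t)$. There are $\ell$ patterns that are two-edge paths, so Lemma 6(c) and (11) give
$$s\le k^{-1}(r)+\frac a{n^2}\sum_xd_x^2+o(t).\tag{18}$$
Note that $\frac a{n^2}\,m\min(n,m)\asymp\mu u\beta=O(tm/h(t))$.

If $h(t)\gg k(t)$, the degree term in (18) is therefore $o(t)$. Then $w'\ge r\ge(1-o(1))k(s)$, which proves (17).

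Otherwise we may assume $h(t)=O(k(t))$. We are in Case B, and $m=o(n^2)$ by Lemma 6(b). Choose $D$ with $\sqrt m\ll D\ll\min(n,m)$, and let $U=\{x:d_x>D\}$. Then $|U|^2=o(m)$, so
$$\sum_{x\in U}d_x\le f+o(m),\qquad \frac a{n^2}\sum_{x\notin U}d_x^2\le\frac{2afD}{n^2}=o(t).\tag{19}$$

If $h(t)\ll k(t)$, then $k^{-1}(r)=o(t)$. By (18) and (19), $\sum_{x\in U}(d_x/n)^2\ge(s-o(t))/a$. Now (2), (19) and (S) give $f\ge(1-o(1))h(s)$. With (16), this proves (17).

Finally suppose $h(t)\asymp k(t)$, so $m=o(n)$. Since all degrees are at most $v$, (18) and (19) give $s-o(t)\le k^{-1}(r)+avf/n^2$. We have $f\le w'/\zeta\le n$, and $h^{-1}(y)=ay^2/n^2$ for $y\le n$. Using convexity of $k^{-1}$,
$$s-o(t)\le\frac r{w'}\,k^{-1}(w')+\frac{\zeta v}{w'}\,h^{-1}(w'/\zeta).$$
The right side is a convex combination. Hence $w'\ge k(s-o(t))$ or $w'\ge\zeta h(s-o(t))$. By (16) and (S), either inequality proves (17). ∎

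### 5.4 Completing the upper bound

Outside an event of probability at most $2e^{-2I}$, the set $S$ of Lemma 9 exists and $G$ contains no core with more than $20m$ edges. Assume this, and assume $X\ge\mu+t$.

Starting from $S$, repeatedly delete an edge whose removal decreases $\Psi'$ by less than $\varepsilon t/M$. The resulting graph $F$ is empty or a core. By (13),
$$\Psi'(F)\ge\min(Z,t)-5\varepsilon t.$$
Let $s$ be the largest multiple of $\varepsilon t$ not exceeding $\min\{\Psi'(F),t\}$. If $s=0$, replace $F$ by the empty graph. Put $x_s=\max\{0,\,t-s-7\varepsilon t\}$, which is a multiple of $\varepsilon t$.

If $x_s>0$, then $Z\le s+6\varepsilon t$. At most $K_0|F|=o(t)$ light cycles of $G$ meet $F$, and the others remain light in $G\setminus F$. Thus $Y(G\setminus F)\ge\mu+x_s$.

For fixed $F$, the graph $G\setminus F$ is independent of the event $\{F\subseteq G\}$. Lemmas 8 and 10 therefore give
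$$
\begin{aligned}
\mathbb P(X\ge\mu+t)&\le2e^{-2I}+\sum_s\exp\big(-(1-o(1))[\Phi(s)+\min\{B(x_s),I\}]\big)\\
&\le\exp\big(-(1-o(1))\,I((1-7\varepsilon)t)\big).
\end{aligned}
$$
Let $\varepsilon\to0$ and use (S). ∎

## 6. Theorem 1: lower bound on the probability

**Lemma 11.** If $p\to0$, $\liminf np>0$ and $\sigma\ll x=O(\mu)$, then
$$\mathbb P(X\ge\mu+x)\ge\exp\big(-(1+o(1))x^2/(2\sigma^2)\big).$$

*Proof.* Let $C$ be a uniformly random cycle, independent of $G$, and put $X^*=X(G\cup C)$. For every function $\varphi$,
$$\mathbb E[(X-\mu)\varphi(X)]=\mu\,\mathbb E[\varphi(X^*)-\varphi(X)].\tag{20}$$
Write $X^*-X=\Gamma-\Gamma_0$, where $\Gamma=\Gamma(G,C)$ and $\Gamma_0$ counts the cycles of $G$ meeting $C$. Then $\mathbb E[\Gamma_0\mid G]=O(X/n^2)$.

By (6), $\mathbb E\Gamma\sim\rho$. Expanding one factor at a time, (6) also gives $\mathbb E\Gamma^j=O(\rho^j)$ for fixed $j$. For fixed even $j$, apply (20) with $\varphi(X)=(X-\mu)^{j-1}$. Hölder's inequality yields
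$$\|X-\mu\|_j^j=O\big(\mu\rho\,(\|X-\mu\|_j^{j-2}+\rho^{j-2})\big).$$
Since $\rho=O(\sigma)$, it follows that $\|X-\mu\|_j=O(\sigma)$.

Put $T=x^2/\sigma^2\to\infty$. Suppose for a contradiction that, for some fixed $\gamma>0$ and along a subsequence,
$$q:=\mathbb P(X\ge\mu+x)\le e^{-(1/2+3\gamma)T}.$$
Let $b=\rho T^{1/4}=o(x)$. Put $W=\min\{X-\mu,x+b\}$, define $W^*$ likewise from $X^*$, and let $\psi(\theta)=\mathbb Ee^{\theta W}$. For $0\le\theta\le\theta_1:=2x/\sigma^2$, (20) and convexity give
$$\psi'(\theta)+e^{\theta(x+b)}\mathbb E(X-\mu-x-b)_+\ge\mu\theta\,\mathbb E[e^{\theta W}(W^*-W)].\tag{21}$$
Pointwise,
$$W^*-W\ge\min(\Gamma,b)-\Gamma_0\,1\{X<\mu+x\}-b\,1\{X\ge\mu+x\}.$$
By Harris's inequality, applied for each fixed $C$,
$$\mathbb E[e^{\theta W}\min(\Gamma,b)]\ge\psi(\theta)\big(\mathbb E\Gamma-\mathbb E\Gamma^2/b\big)=(1-o(1))\rho\psi(\theta).$$
The $\Gamma_0$ term subtracts only $O(\mu/n^2)\psi(\theta)=o(\rho)\psi(\theta)$ from this expectation.

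By Hölder's inequality, the remaining errors in (21) total at most
$$e^{\theta(x+b)}\big(\mu\theta bq+O(\sigma q^{1-1/j})\big)\le x\,e^{\theta^2\sigma^2/2-2\gamma T}.$$
Here $j$ is a large even constant, and we used $\mu\theta b=O(xT^{1/4})$, $\theta b=o(T)$ and $\theta x\le(\theta^2\sigma^2+T)/2$. Thus, for some $\alpha=1-o(1)$ independent of $\theta$,
$$\psi'(\theta)\ge\alpha\theta\sigma^2\psi(\theta)-x\,e^{\alpha\theta^2\sigma^2/2-\gamma T}.\tag{22}$$
Integrating gives $\psi(\theta_1)e^{-\alpha\theta_1^2\sigma^2/2}\ge1-2Te^{-\gamma T}\ge1/2$. Then (22) gives $\psi'(\theta_1)/\psi(\theta_1)\ge(2-o(1))x$. This contradicts $W\le x+b$. ∎

Now take $x,s$ as in (3).

**Case 1: $\delta$ is bounded below.** Lemma 6(b) gives $h(t)\gg k(t)$. Also
$$B(t)\gtrsim\min\{t,\delta^2n^2p\}\gg k(t)L.$$
Hence $x=o(t)$ and $I\sim k(t)L$.

If $\delta\to\infty$, require $G$ to contain a fixed smallest clique with at least $\mu+t$ cycles. It has $(1+o(1))k(t)$ edges.

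If $\delta\asymp1$, require a fixed smallest clique with at least $(1+\varepsilon)t$ cycles. It has $O(d)=o(n)$ vertices. By Chebyshev's inequality, the other vertices independently span $(1-o(1))\mu$ cycles with probability tending to one. Both constructions give the required bound, using (S).

**Case 2: $\delta\to0$.** Now $t=o(\sigma^2)$, so $B(y)\sim y^2/(2\sigma^2)$ for $0<y\le t$.

Let $V_0$ be a fixed set of $j=o(\delta n)$ vertices, and let $G_0=G-V_0$. Then $X(G_0)$ has mean $\mu-o(t)$ and variance $(1+o(1))\sigma^2$. Apply Lemma 11 to $G_0$ with deviation $\max\{x,\sigma I^{1/4}\}\le t$. The increasing event $\mathcal A=\{X(G_0)\ge\mathbb EX(G_0)+x\}$ then satisfies
$$\mathbb P(\mathcal A)\ge e^{-B(x)-o(I)}.$$
If $s=0$, take $V_0=\emptyset$ and we are done. Otherwise $s\asymp t$. Put $s'=(1+\varepsilon)s$.

*Suppose $\Phi(s)=k(s)L$.* Let $j$ be the order of a smallest clique with at least $s'$ cycles. By (7), $j^2=O(I)=O(\delta^2n^2p)$, so $j=o(\delta n)$. The event that $V_0$ is a clique is independent of $\mathcal A$ and has probability $e^{-(1+o(1))k(s')L}$. Together, the two events imply $X\ge\mu+t$.

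*Suppose $\Phi(s)=h(s)L_*$.* Put $z=s'/a\asymp\delta np^2$ and $j=\lceil z\rceil=o(\delta n)$. Let $\xi_1\ge\dots\ge\xi_j$ attain the minimum in (2), and put $D_i=\lceil\xi_i(n-j)\rceil$. Let $\mathcal B$ be the event that, for each $i$, the $i$th vertex of $V_0$ has at least $D_i$ neighbours outside $V_0$.

If $z>1$, then $L_*\sim L$ and $\mathbb P(\mathcal B)\ge p^{\sum D_i}$. If $z\le1$, then $D_1\sim h(s')\asymp d\sqrt{\delta n}\gg d$ and $\log(D_1/d)\le L_*+O(1)$, while
$$\mathbb P(\mathcal B)\ge\big((n-1)p/D_1\big)^{D_1}(1-p)^n.$$
In both cases, $\mathbb P(\mathcal B)\ge e^{-(1+o(1))h(s')L_*}$.

Condition on edges at $V_0$ satisfying $\mathcal B$, and choose sets $N_i$ of exactly $D_i$ such neighbours. Let $P_i$ count the $(\ell-2)$-edge paths in $G_0$ with both ends in $N_i$. Then
$$X\ge X(G_0)+\sum_iP_i,\qquad \mathbb E\sum_iP_i\sim a\sum_i\xi_i^2=s'.$$

Put $\nu=\mathbb EP_1\asymp\min(s',a)\to\infty$. Suppose two distinct candidate paths meet. Each component of their intersection has some number $c\ge1$ of edges and contains at most one end of the second path. Fixing this component divides the order of the bound $\nu$ on the expected number of second paths by at least $D_1n^cp^c\gtrsim D_1$. Hence
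$$\operatorname{Var}P_i\le\nu+O(\nu^2/D_1)=o(\nu^2).$$
Since $j\nu=O(s')$, the standard deviation of $\sum P_i$ is $o(s')$. So $\sum P_i\ge(1+\varepsilon/2)s$ with probability at least $1/2$. By Harris's inequality, this event and $\mathcal A$ both occur with probability at least $\mathbb P(\mathcal A)/2$. Together they imply $X\ge\mu+t$.

For either construction, (S) gives
$$-\log\mathbb P(X\ge\mu+t)\le B(x)+(1+3\sqrt\varepsilon)\Phi(s)+o(I).$$
Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎
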